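\documentclass[11pt,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\patch}{\textsc{PatchMatching}}
\newcommand{\poly}{\mathrm{poly}}

\title{Algorithmic Aspects of Submap Isomorphism:\\ Tight Bounds for Patches in Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{patch} is a connected plane graph bounded by a cycle. It \emph{occurs} in a plane graph $G$
if some cycle of $G$ encloses a copy of it. Finding the occurrences is the basic case of submap
isomorphism, and it is the analogue of string matching for planar subdivisions.

For a graph with $n$ edges and a patch with $m$ edges, the best known running time has been $O(nm)$,
obtained by trying every position. The corresponding bounds for strings, arrays and ordered trees
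were all reduced to nearly linear. We determine how far this can be done for plane graphs.

The complexity turns out to be governed by the number $b$ of edges which touch the boundary of the
patch. We give a randomized algorithm which finds all occurrences in time $O(nb\log^2 n)$. We also
show that time $O(nb^{1-\varepsilon})$, or even $O(nm^{1-\varepsilon})$, would refute the Strong
Exponential Time Hypothesis. The lower bound holds for 4-connected triangulations of bounded degree.
\end{abstract}

\section{Introduction}

A drawing in the plane makes a graph rigid. Suppose that we want to lay one piece of a map over
another map, face onto face. Once a single corner of a single face is placed, the rest of this face
is placed as well, then the neighboring faces, and so on. There are thus only linearly many
positions to try, and each of them can be tested by one traversal of the piece. The subject of this
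paper is whether these tests can share their work.

All plane graphs below are connected and simple, unless stated otherwise. A \emph{patch} is a plane
graph $P$ whose outer face is bounded by a cycle, called the \emph{boundary} of $P$. For a cycle $Z$
of a plane graph $G$, the vertices and edges on and inside $Z$ form a patch $G[Z]$. An
\emph{occurrence} of $P$ in $G$ is an isomorphism from $P$ to some $G[Z]$ which is induced by a
homeomorphism of the two discs.

\subsection{Applications of Submap Isomorphism}

\heading{Searching in Images.} A segmented image is a subdivision of the plane, and an object in it
is a group of adjacent regions. With this motivation, Damiand, de la Higuera, Janodet, Samuel and
Solnon~\cite{submap,openmaps,openplane} studied \emph{submap isomorphism}, in which the pattern is a
set of faces connected across edges. Patches are the patterns of this kind which form a disc.

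\heading{Subgraphs of Triangulations.} In a 4-connected planar triangulation, every triangle is a
face. Hence a subgraph isomorphic to a triangulated patch is placed face onto face, and the same
question arises for abstract graphs.

\subsection{Complexity Aspects}

We consider the following problem.

\begin{center}
\begin{tabular}{rp{10cm}}
{\bf Problem:\enspace}&\patch\\
{\bf Input:\enspace}&A plane graph $G$ with $n$ edges and a patch $P$ with $m\le n$ edges.\\
{\bf Output:\enspace}&All occurrences of $P$ in $G$.
\end{tabular}
\end{center}

\noindent An occurrence is reported in constant space, by the image of one flag; see
Section~\ref{sec:prelim}. The algorithms of~\cite{submap,openmaps,openplane} try all positions, which
takes time $O(nm)$. To our knowledge, neither a better bound nor a superlinear conditional lower
bound was known.

\heading{Relations to Graph and Subgraph Isomorphism.} Trying all positions goes back to Weinberg's
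quadratic isomorphism test for 3-connected planar graphs~\cite{weinberg}. That test was superseded
by the linear algorithm of Hopcroft and Wong~\cite{hw}, which applies the same reductions to both
graphs. This method does not carry over to patches, since the surroundings of an occurrence are
unknown. General planar subgraph isomorphism is solvable in linear time for each fixed pattern by a
result of Eppstein~\cite{eppstein}, improved to $2^{O(m)}n$ by Dorn~\cite{dorn}. For patches these
bounds are weaker than $O(nm)$.

\heading{Relations to Pattern Matching.} The product bound was replaced by a linear or nearly linear
one for strings~\cite{kmp}, rectangular arrays~\cite{tbaker,bird} and ordered trees~\cite{ch}. In
the other direction, Equi, Grossi, M\"akinen and Tomescu~\cite{equi} proved a conditional quadratic
lower bound for matching a string in a labeled graph, even a deterministic acyclic one. This is the
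closest hardness result that we know. In their setting, two walks which read the same string may
merge. In a map they cannot, because every step is reversible.

\subsection{Our Results}

Let $b$ be the number of edges of $P$ with at least one end on the boundary. We have $b\le m$, and if
the degrees of $P$ are bounded, then $b$ is proportional to the length of the boundary.

\begin{theorem}\label{thm:upper}
There is a randomized algorithm for \patch\ with expected running time $O(nb\log^2 n)$. Everything it
reports is an occurrence, and with probability at least $1-1/n$ it reports all occurrences.
\end{theorem}

No restriction is placed on degrees or face lengths. For a round patch with $b=O(\sqrt m)$, the time
is $O(n\sqrt m\log^2 n)$.

The dependence on $b$ is essentially optimal. The \emph{Orthogonal Vectors Hypothesis} (OVH) concerns
the task of deciding whether two sets $A,B\subseteq\{0,1\}^d$ of size $N$ contain orthogonal vectors
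$u\in A$ and $v\in B$. It says that for no $\delta>0$ can this be done, even with randomization, in
time $O(N^{2-\delta}\poly(d))$. By a result of Williams~\cite{williams}, OVH follows from the
randomized Strong Exponential Time Hypothesis.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$ and $0<\gamma\le1$. Under OVH, no algorithm decides in time
$O(nm^{1-\varepsilon})$ whether $P$ occurs in $G$. This holds even if $G$ is a 4-connected
triangulation of maximum degree $14$, all inner faces of $P$ are triangles, and $m\le n^\gamma$. The
same is true for deciding whether $P$ is isomorphic to a subgraph of $G$.
\end{theorem}

Since $b\le m$, time $O(nb^{1-\varepsilon})$ is excluded as well. The theorem applies in particular to
the more general problems of~\cite{submap,openmaps,openplane}, so under OVH their quadratic
algorithms have the optimal exponent in the worst case.

\heading{Our Approach.} We assign to the patch a \emph{density} $\kappa\ge1$, which measures how much
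larger it is than a flat disc with the same boundary. A dense patch has few possible positions, and
we find a list of $O((n/\kappa)\log n)$ of them. On the other hand, the patch can be cut into
$O(\kappa b\log b)$ cells, each of which can be located and tested in constant time. The density
cancels in the product of the two bounds.

For the lower bound, the patch is a long strip and the graph consists of many corridors which look
the same from inside. The strip cannot see which corridor it is in, so the corridor can store the
state of a reversible computation.

\heading{Structure.} Section~\ref{sec:prelim} translates the problem into the language of flags.
Section~\ref{sec:few} bounds the number of positions, and Section~\ref{sec:cells} constructs the
cells. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:algorithm} and Theorem~\ref{thm:lower} in
Section~\ref{sec:lower}. We end with open problems.

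\section{Definitions and Preliminaries}\label{sec:prelim}

We work on a word RAM. A plane graph is given by its rotation system and its outer face.

\subsection{Flags and Words}

\heading{The Flag Graph.} We use the standard encoding of a map by a colored cubic
graph~\cite{lins}. A \emph{flag} of $G$ is a triangle of its barycentric subdivision, so it has one
vertex, one edge and one face. For a flag $x$, let $x0$, $x1$ and $x2$ be the flags adjacent to $x$
across the sides opposite to its vertex, its edge and its face, respectively. Joining $x$ to $xc$ by
an edge of color $c$, we obtain a connected cubic plane multigraph $F$ on $4n$ flags.

The faces of $F$ are exactly its two-colored cycles. A face of $G$ of length $k$ gives a
$\{0,1\}$-cycle of length $2k$, an edge gives a $\{0,2\}$-cycle of length four, and a vertex of
degree $k$ gives a $\{1,2\}$-cycle of length $2k$. The outer face of $F$ is the one given by the
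outer face of $G$.

A word $w$ over $\{0,1,2\}$ defines a walk from each flag $y$, whose end we denote by $yw$. We shall
often use that \emph{$y\mapsto yw$ is a permutation of $F$}.

\heading{The Flags of the Patch.} Let $D$ be the subgraph of the flag graph of $P$ induced by the
flags of the inner faces, and let $|D|$ be their number. Thus $2m\le|D|\le4m$. In $D$, the flag $x2$
is undefined when the edge of $x$ lies on the boundary. The bounded faces of $D$ correspond to the
inner faces of $P$ and to the edges and vertices not on the boundary.

The graph $D$ is connected and subcubic, and each of its edges lies on a cycle. So it has no cut
vertex, and its outer face is bounded by a cycle $C$. This cycle consists of the flags whose vertex
lies on the boundary, and hence its length $\ell$ is at most $4b$. The \emph{depth} $h(x)$ is the
distance in $D$ from $x$ to $C$. Every word of length at most $h(x)$ can be followed from $x$.

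\subsection{Occurrences as Homomorphisms}

A mapping $\varphi:D\to F$ \emph{respects} the edge between $x$ and $xc$ if
$\varphi(xc)=\varphi(x)c$. It is a \emph{homomorphism} if it respects all edges. A homomorphism is
determined by the image of one flag, and it induces a mapping from the vertices of $P$ to the
vertices of $G$.

\begin{lemma}\label{lem:occurrence}
The occurrences of $P$ in $G$ correspond to the homomorphisms $D\to F$ which send no flag to the
outer face and which are injective on the boundary vertices of $P$. These homomorphisms are
injective.
\end{lemma}

\begin{proof}
An occurrence clearly gives such a homomorphism. Conversely, such a homomorphism $\varphi$ defines,
triangle by triangle, a continuous mapping from the disc of $P$ to the plane. Adjacent triangles go
to triangles on opposite sides of a common side. So the orientation is either preserved on all
triangles or reversed on all of them.

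The boundary is mapped homeomorphically onto a cycle $Z$ of $G$. The number of preimages of a generic
point is the absolute value of the winding number of $Z$ around it. Therefore $\varphi$ is a bijection
from $D$ onto the flags inside $Z$. If $x2$ is undefined, then $\varphi(x)2$ lies outside $Z$. Hence
the two discs are glued from their triangles in the same way, and $\varphi$ is an occurrence.\qed
\end{proof}

\heading{Labels.} The \emph{label} of a flag records the length of its face, whether this face is the
outer one, and the degree of its vertex. A flag $y\in F$ \emph{agrees} with $x\in D$ if their labels
are equal, where the degrees are ignored when $x\in C$. For an occurrence $\varphi$, each $\varphi(x)$
agrees with $x$. Because a disc is simply connected, there is the following converse.

\begin{lemma}\label{lem:tree}
Let $T$ be a spanning tree of $D$, and let $\varphi:D\to F$ respect the edges of $T$. If $\varphi(x)$
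agrees with $x$ for every $x\in D$, then $\varphi$ is a homomorphism.
\end{lemma}

\begin{proof}
The edges outside $T$ form a spanning tree of the dual of $D$. We root it at the outer face and
proceed from the leaves. Consider a bounded face, and let $e$ be the edge leading to its parent. By
induction, all other edges of this face are respected.

The face is a cycle $x_0,\dots,x_{2k-1}$ with alternating colors $i$ and $j$, where $e=x_{2k-1}x_0$ has
color $j$. The $\{i,j\}$-cycle of $F$ through $\varphi(x_0)$ also has length $2k$. For the colors
$\{0,2\}$ this is automatic, and otherwise it holds because $\varphi(x_0)$ agrees with $x_0$. (For the
colors $\{1,2\}$, the vertex of $x_0$ is not on the boundary.) Therefore
$\varphi(x_{2k-1})j=\varphi(x_0)(ij)^k=\varphi(x_0)$.\qed
\end{proof}

\section{Structural Properties of Occurrences}\label{sec:few}

A \emph{candidate list} for a flag $q\in D$ is a subset of $F$ which contains $\varphi(q)$ for every
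occurrence $\varphi$. We construct short candidate lists in two ways.

\subsection{Patches of Large Area}

The \emph{area} of a cycle of $F$ or of $D$ is the sum of the lengths of the faces inside it. The
area of $C$ is at least $|D|$, and the lengths of all faces of $F$ add up to $12n$.

\begin{lemma}\label{lem:area}
For any $q\in C$, a candidate list of size at most $12n\ell^2/|D|$ can be computed in time $O(n\ell)$.
\end{lemma}

\begin{proof}
Let $w$ be the word read around $C$ from $q$, and let $a$ be the area of $C$. Let $Y$ be the set of
flags $y$ for which the walk along $w$ from $y$ is a cycle $C_y$ of area $a$. An occurrence maps the
faces inside $C$ onto the faces inside the image of $C$, so $Y$ is a candidate list.

Each prefix of $w$ acts as a permutation, so a given flag lies on $C_y$ for at most $\ell$ choices of
$y$. Hence a given $C_y$ meets $C_{y'}$ for at most $\ell^2$ choices of $y'$, including $y'=y$. Two
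disjoint cycles which enclose a common face are nested, and then their areas differ. It follows that
each face lies inside $C_y$ for at most $\ell^2$ choices of $y$. Summing over the faces, we get
$|Y|a\le12n\ell^2$.

To compute areas, we use the method of Park and Phillips~\cite{pp}. Root a spanning tree of the dual
of $F$ at the outer face. A directed edge of $F$ which crosses this tree receives the total length of
the faces in the subtree that it cuts off. The sign is positive if the subtree is on its left, and
negative otherwise. The remaining edges receive zero. The sum along a cycle is then its area up to
sign, so each $y$ is tested in time $O(\ell)$.\qed
\end{proof}

\begin{corollary}\label{cor:deterministic}
A patch has $O(nb^2/m)$ occurrences, and they can be found deterministically in time $O(nb^2)$.
\end{corollary}

\begin{proof}
Test each candidate of Lemma~\ref{lem:area} in time $O(m)$, using Lemma~\ref{lem:occurrence}.\qed
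\end{proof}

\subsection{Patches with Large Balls}

We first need a separator statement, obtained by Baker's layering technique~\cite{baker}. We use the
following result~\cite{eppstein}: given a planar graph on $N$ vertices with a rooted spanning tree of
depth $R$, a tree decomposition of width $O(R)$ can be computed in time $O(NR)$.

\begin{lemma}\label{lem:separator}
Given integers $R,a\ge1$, we can compute in time $O(nR)$ a set $U$ of $O(nR/a)$ flags with the
following property. From each flag of $F$, at most $a/2$ flags can be reached by walks of length at
most $R$ which avoid $U$.
\end{lemma}

\begin{proof}
Divide $F$ into layers according to the distance from a fixed flag. For $j\ge0$, let $F_j$ be induced
by the layers $2Rj,\dots,2Rj+4R-1$. Each flag belongs to at most two of these graphs, and each ball of
radius $R$ is contained in one of them. If we add to $F_j$ all earlier layers, contracted to one
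vertex, we get a planar graph with a spanning tree of depth at most $4R$. So we can compute a tree
decomposition of $F_j$ of width $O(R)$.

Root this decomposition and assign each flag to the highest bag containing it. We process the bags
from the leaves. The \emph{load} of a bag is the number of flags assigned to it, plus the loads of its
unselected children. We \emph{select} the bag if its load exceeds $a/2$. At most $2|F_j|/a$ bags are
selected. Let $U$ be the union of the selected bags over all $j$.

The bags which meet a component of $F_j-U$ form a subtree with no selected bag. All flags of the
component are counted in the load of the top of this subtree, so there are at most $a/2$ of
them.\qed
\end{proof}

\begin{lemma}\label{lem:ball}
Let $R\ge1$, and let $a$ be the number of flags of $D$ within distance $R$ of $q$. In time
$O(nR\log n)$, we can compute a set of $O(nR^2a^{-1}\log n)$ flags which is a candidate list for $q$
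with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
A breadth-first search from $q$ gives one word of length at most $R$ for each of the $a$ flags. We
choose $\lceil2\log_2(4n)\rceil$ of these words uniformly and independently. Let $U$ be the set from
Lemma~\ref{lem:separator}. We list each $y\in F$ for which the walk from $y$ along some chosen word
meets $U$. Since prefixes act as permutations, one word contributes at most $(R+1)|U|$ flags. This
gives the bound on the size.

Let $\varphi$ be an occurrence. It is injective, so the $a$ words lead from $\varphi(q)$ to $a$
distinct flags. By the choice of $U$, at least half of these walks meet $U$. Hence $\varphi(q)$ is
missed with probability at most $(4n)^{-2}$, and there are at most $4n$ occurrences.\qed
\end{proof}

\subsection{The Density of a Patch}

Let $\nu(R)$ be the number of flags of $D$ of depth less than $R$. We define the \emph{density} as
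$$
\kappa=\max\Bigl\{\frac{|D|}{\ell^2},\ \max_R\frac{\nu(R)}{R\ell}\Bigr\},
$$
where $R$ ranges over the powers of two with $1\le R<2\ell$. Since $\nu(1)=\ell$, we have $\kappa\ge1$.

\begin{proposition}\label{prop:candidates}
In time $O(n\ell\log n)$, we can compute a flag $q\in C$ and a set of $O((n/\kappa)\log n)$ flags which
is a candidate list for $q$ with probability at least $1-1/n$.
\end{proposition}

\begin{proof}
If $\kappa=|D|/\ell^2$, we apply Lemma~\ref{lem:area}. Otherwise $\nu(R)=\kappa R\ell$ for some
$R<2\ell$. Cut $C$ into $\lceil\ell/R\rceil\le3\ell/R$ arcs of at most $R$ flags, and assign every flag
of depth less than $R$ to a nearest arc. Some arc receives at least $\kappa R^2/3$ flags. All of them
are within distance $2R$ of the first flag $q$ of this arc. We apply Lemma~\ref{lem:ball} to $q$ with
the radius $2R$.\qed
\end{proof}

\section{Reducing the Patch to Cells}\label{sec:cells}

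We now partition $D$ into cells which grow with their distance from $C$, as in the Whitney
decomposition of an open set. The cells are built from initial segments of breadth-first searches,
because these can be prepared in $F$ before any position is tested.

\heading{Charts.} We order words by length, and words of equal length lexicographically. Let $x$ be
a flag of $D$ or of $F$. For each flag of the same graph, take the least word leading to it from $x$,
and list these words in increasing order as $w_1(x),w_2(x),\dots$. The word $w_1(x)$ is empty. Every
initial segment of the list is closed under taking prefixes, so $w_i(x)$ has length less than $i$. The
tree of the first $k$ words is found by breadth-first search in time $O(k)$.

For $x\in D$, we define the \emph{scale} $s(x)$ and the \emph{chart} $K(x)$ by
$$
s(x)=\min\bigl\{\ell,\lfloor h(x)/4\rfloor+1\bigr\},\qquad K(x)=\{xw_i(x):1\le i\le s(x)\}.
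$$

\begin{lemma}\label{lem:chart}
If $\varphi$ is an occurrence, $x\in D$ and $i\le s(x)$, then $w_i(\varphi(x))=w_i(x)$.
\end{lemma}

\begin{proof}
All words of length less than $s(x)$ can be followed from $x$. As $\varphi$ is an injective
homomorphism, two of them lead from $x$ to the same flag if and only if they do so from
$\varphi(x)$.\qed
\end{proof}

\heading{Centers and Cells.} We greedily choose a maximal set of flags of $D$ whose charts are
pairwise disjoint, and call them \emph{centers}. Let $M$ be the union of their charts. For $x\in D$,
let $g(x)$ be the least word leading from $x$ into $M$. By maximality, $K(x)$ meets $M$. Therefore
\begin{equation}\label{eq:g}
g(x)=w_i(x)\quad\hbox{for some }i\le s(x).
\end{equation}

If $x\notin M$ and $g(x)=cw$ for a letter $c$, then $g(xc)=w$. So the edges from $x$ to $xc$ form a
forest rooted in $M$. We add to it the breadth-first tree of the chart of each center. The result is
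a spanning forest of $D$ with exactly one center in each tree, and we call these trees \emph{cells}.
Finally, we add edges between cells, called \emph{links}, to obtain a spanning tree $T$ of $D$. The
whole construction takes time $O(m\ell)$.

\begin{lemma}\label{lem:radius}
Let $x$ belong to the cell with center $p$. Then
$$
xw_i(x)=pw_j(p)\quad\hbox{for some $i\le s(x)$ and $j\le s(p)$},
$$
and both walks run inside the cell. The distance from $x$ to $p$ in the cell is at most
$\min\{2h(p)/3,\,2\ell\}$.
\end{lemma}

\begin{proof}
The first part follows from~(\ref{eq:g}) and the construction. The distance $r$ is thus at most
$(s(x)-1)+(s(p)-1)\le2\ell$. Moreover, $4r\le h(x)+h(p)\le2h(p)+r$, which gives $r\le2h(p)/3$.\qed
\end{proof}

\begin{lemma}\label{lem:count}
The number of cells is $O(\kappa\ell\log\ell)$.
\end{lemma}

\begin{proof}
Let $p$ be a center and $z\in K(p)$. We claim that $s(z)\le2s(p)$. This is clear if $s(p)=\ell$.
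Otherwise $h(p)\le4s(p)-1$, so $h(z)\le5s(p)-2$ and $s(z)\le(5s(p)+2)/4\le2s(p)$. Since $K(p)$ has
$s(p)$ elements, the sum of $1/s(z)$ over $K(p)$ is at least $1/2$. The charts of the centers are
disjoint, so there are at most $2\sum_{z\in D}1/s(z)$ cells.

If $h(z)\ge\ell$, then $s(z)\ge\ell/4$. Otherwise, let $R$ be the power of two with
$R/2<h(z)+1\le R$. Then $R<2\ell$, the flag $z$ is counted in $\nu(R)$, and $s(z)\ge R/8$. Hence
$$
\sum_{z\in D}\frac1{s(z)}\le\frac{4|D|}{\ell}+8\sum_R\frac{\nu(R)}{R}.
$$
The right side has $O(\log\ell)$ terms, and each of them is $O(\kappa\ell)$.\qed
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\subsection{Testing One Position}

We prepare two tables. The first one is used to compare cells, and the second one to move between
them.

\heading{Types.} Let $t\ge0$, and let $x$ be a flag of $F$, or a flag of $D$ with $h(x)>t$. The
\emph{$t$-type} of $x$ is the function which assigns the label of $xw$ to each word $w$ of length at
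most $t$. Occurrences preserve $t$-types, since no flag of $C$ is reached by these words.

Two flags have the same $(t+1)$-type if and only if they have the same label and, for each color,
their neighbors have the same $t$-type. This is Moore's refinement for automata~\cite{moore}. With one
radix sort per round, we give integer names to all $t$-types with $t\le2\ell$, jointly for $F$ and
$D$, in time $O(n\ell)$.

\heading{Jumps.} For each $y\in F$ and each $i\le\ell$, we store the triple $(y,w,yw)$ with $w=w_i(y)$.
The words are named by the nodes of one trie, into which we also insert the words $w_i(x)$ for
$x\in D$ and $i\le s(x)$. As words act by permutations, a triple is determined by its word and either
one of its flags. We index the triples in both ways by static dictionaries with constant query time.
These are built in expected time linear in their size~\cite{fks}, which is $O(n\ell)$.

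\begin{proposition}\label{prop:test}
After preprocessing in expected time $O(n\ell)$, we can decide for any $q\in C$ and $y\in F$ in time
$O(\kappa\ell\log\ell)$ whether some occurrence maps $q$ to $y$.
\end{proposition}

\begin{proof}
Let $\varphi:D\to F$ be the unique mapping which respects the edges of $T$ and satisfies
$\varphi(q)=y$. We have to decide whether $\varphi$ is an occurrence.

\emph{Step 1: Locating the centers.} Let $x$ be the flag $q$ or an end of a link, and let $p$ be the
center of its cell. During the preprocessing we record the names of the two words from
Lemma~\ref{lem:radius}. Their walks run in $T$, so
$$
\varphi(x)w_i(x)=\varphi(p)w_j(p).
$$
We can thus obtain either of $\varphi(x)$ and $\varphi(p)$ from the other by one forward and one
backward query to the table of jumps. A successful query gives the correct flag. If a query fails, we
reject. This is justified, because for an occurrence both triples are present by
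Lemma~\ref{lem:chart}. Starting from $q$ and traversing the links, we compute the images of all
centers in constant time per cell.

\emph{Step 2: Comparing the cells.} Let $p$ be a center. If $h(p)=0$, its cell is $\{p\}$ by
Lemma~\ref{lem:radius}, and we test whether $\varphi(p)$ agrees with $p$. Otherwise, we test whether
$p$ and $\varphi(p)$ have the same $t$-type for $t=\min\{h(p)-1,2\ell\}$. An occurrence passes all these
tests, so we reject if one of them fails.

Suppose that they all succeed. By Lemma~\ref{lem:radius}, each flag $x$ in a cell with $h(p)>0$ is
reached from $p$ within $T$ along a word $w$ of length at most $t$. Then $\varphi(x)=\varphi(p)w$ has
the same label as $x=pw$. So every flag agrees with its image. By Lemma~\ref{lem:tree}, the mapping
$\varphi$ is a homomorphism, and the labels show that it avoids the outer face.

\emph{Step 3: The boundary.} We follow $C$ from $q$, and accept if and only if the boundary vertices
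of $P$ have distinct images. This takes time $O(\ell)$, and the answer is correct by
Lemma~\ref{lem:occurrence}.

The first two steps take constant time per cell, so the time bound follows from
Lemma~\ref{lem:count}.\qed
\end{proof}

\subsection{Proof of the Upper Bound}

\begin{proof}[Theorem~\ref{thm:upper}]
We compute the flag $q$ and the set of Proposition~\ref{prop:candidates}, and test each member of this
set by Proposition~\ref{prop:test}. Only occurrences are reported, and all of them are reported
whenever the set is a candidate list. The expected running time is
$$
O(n\ell\log n)+O\bigl((n/\kappa)\log n\bigr)\cdot O(\kappa\ell\log\ell)=O(nb\log^2n),
$$
since $\ell\le4b$.\qed
\end{proof}

\section{Hardness for 4-connected Triangulations}\label{sec:lower}

Let $u_1,\dots,u_k$ and $v_1,\dots,v_L$ be vectors in $\{0,1\}^d$, where $k\le L$, and let $\mu\ge2$ be
an integer. For $0\le i\le L-k$, let $c_i$ be the number of indices $j$ for which $u_j$ is orthogonal
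to $v_{i+j}$. We construct $P$ and $G$ so that $P$ occurs in $G$ exactly when some $c_i$ is not
divisible by $\mu$.

\subsection{A Reversible Computation}

A \emph{lane} is a triple $(c,z,\alpha)\in\mathbb Z_\mu\times\mathbb Z_{d+1}\times\{0,1\}$. Using the
least non-negative residues, we identify it with the number $2(d+1)c+2z+\alpha$. So the lanes are
$0,\dots,W-1$, where $W=2(d+1)\mu$. A vector $v$ defines a \emph{block} of $2d+1$ permutations of the
lanes, in this order:
\begin{align*}
(c,z,\alpha)&\mapsto(c,\,z+\alpha v[t],\,\alpha)&&\hbox{for }t=1,\dots,d,\\
(c,z,\alpha)&\mapsto(c+[z=0],\,z,\,\alpha),\\
(c,z,\alpha)&\mapsto(c,\,z-\alpha v[t],\,\alpha)&&\hbox{for }t=1,\dots,d.
\end{align*}
Here $[z=0]$ is one if $z=0$, and zero otherwise. A vector $u$ defines the $2d+1$ bits
$$
u[1],\dots,u[d],\,0,\,u[1],\dots,u[d].
$$

Suppose that we start with $z=0$ and apply the block of $v$, setting $\alpha$ to the next bit of $u$
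before each permutation. The first $d$ steps compute the inner product of $u$ and $v$, and the last
$d$ steps erase it, in the manner of Bennett~\cite{bennett}. At the end $z=0$ again. The counter $c$
has increased by one if $u$ and $v$ are orthogonal, and otherwise it is unchanged.

Let $\pi_1,\dots,\pi_{L(2d+1)}$ be the concatenation of the blocks of $v_1,\dots,v_L$. Let
$\alpha_1,\dots,\alpha_{k(2d+1)}$ be the concatenation of the bits of $u_1,\dots,u_k$.

\subsection{The Graph and the Patch}

Both graphs are built from \emph{tiles}. A tile is either a \emph{square}, with four sides, or a
\emph{marker}, with fourteen sides.

\heading{Columns and Bands.} We place columns $0,\dots,L(2d+1)$ from left to right. Each is a vertical
stack of squares at heights $-2,-1,\dots,2W-2$. For $0\le i<L$, we glue a marker to the left side of
the lowest square of the column $i(2d+1)$.

For each $t\ge1$ and each lane $\lambda$, a \emph{band} runs from the right side of the square at
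height $2\lambda$ in the column $t-1$ to the left side of the square at height $2\pi_t(\lambda)$ in the
column $t$. We draw the bands by thickening a wiring diagram of $\pi_t$, in which two wires cross at
most once and no three meet at a point. Each crossing becomes a square shared by two bands, and both
bands pass straight through it. The crossings cut a band into at most $W$ \emph{stretches}. We divide
each stretch into a row of at least four squares, so that every band has exactly $5W$ squares,
including its crossings.

Let $G_0$ be the plane graph formed by the sides of all tiles. It is connected. Its degrees lie
between two and four, since bands and markers are attached to columns only at even heights.

The graph $G_0$ has no cycle of length at most three. Indeed, in each stretch such a cycle would
avoid both lengthwise sides of some square. Once these sides are deleted, each component arises by
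successively gluing polygons of even length along single edges, so it is simple and bipartite. It
follows that no square has a chord. Neither has a marker, since twelve of its vertices have degree
two.

\heading{Triangulating.} In each tile we insert a \emph{hub} adjacent to all its corners. Consider any
other face of $G_0$, with the facial walk $r_1,\dots,r_f$. Then $f\ge4$, and $r_i\ne r_{i+2}$ for all
$i$, with indices modulo $f$. In this face we draw two cycles $r'_1,\dots,r'_f$ and
$r''_1,\dots,r''_f$, and join $r'_i$ to $r_i$, $r_{i+1}$, $r''_i$ and $r''_{i+1}$. We triangulate the
polygon $r''_1,\dots,r''_f$ by a zigzag path. Let $G$ be the resulting triangulation, with a triangle
of one of these polygons as its outer face.

\begin{lemma}\label{lem:host}
Every triangle of $G$ is a face, and so $G$ is 4-connected. The hubs of markers have degree $14$, and
all other vertices have degree at most $12$.
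\end{lemma}

\begin{proof}
A vertex of $G_0$ gains at most two edges in each of its at most four angles. The vertices $r'_i$ have
degree six, the vertices $r''_i$ at most six, and the hubs of squares four.

No triangle lies in $G_0$. A triangle through a hub is a face, because tiles have no chords. A
triangle on three vertices $r''_i$ is a face of the triangulated polygon. Every other triangle passes
through some $r'_i$. As $f\ge4$ and $r_j\ne r_{j+2}$ for all $j$, the six neighbors of $r'_i$ induce a
cycle, so this triangle is a face too. Finally, a simple triangulation with at least five vertices
and no separating triangle is 4-connected.\qed
\end{proof}

\heading{The Route.} Starting in a marker, consider the following instructions for moving from tile
to tile.
\begin{enumerate}
\item Enter the adjacent square, turn left, go up by $2+2\alpha_1$ squares, and turn right.
\item Go straight through $5W$ squares, and enter one more square. (This traverses a band and enters
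the next column.)
\item For $t=2,\dots,k(2d+1)$, move vertically by $2(\alpha_t-\alpha_{t-1})$ squares, face to the right,
and repeat instruction~2.
\item Turn right, and go down by $4(d+1)$ squares.
\end{enumerate}
The instructions amount to a fixed sequence of choices, left, straight or right, one for each square
that is entered and then left. This sequence does not depend on $v_1,\dots,v_L$. The route
\emph{succeeds} from a marker if each step enters a square.

To construct $P$, we take a marker and glue new squares to it one after another according to this
sequence. Then we insert a hub in each tile. The result is a patch whose inner faces are triangles.

\begin{lemma}\label{lem:route}
The route succeeds from the marker at the column $i(2d+1)$ if and only if $i\le L-k$ and $\mu$ does not
divide $c_i$.
\end{lemma}

\begin{proof}
The route enters its first band in the lane $(0,0,\alpha_1)$. A band applies the next permutation,
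which preserves $\alpha$. A vertical move replaces $\alpha_{t-1}$ by $\alpha_t$ and preserves $c$ and
$z$. If $i>L-k$, the route runs out of columns.

Otherwise it reaches instruction~4 in a lane $(c,0,\alpha)$ with $c=c_i\bmod\mu$, at height
$4(d+1)c+2\alpha$. If $c\ge1$, the descent is possible. If $c=0$, there are at most four squares below,
which is fewer than $4(d+1)$.\qed
\end{proof}

\begin{proposition}\label{prop:reduction}
The graphs $G$ and $P$ can be constructed in time $O(Ld^3\mu^2)$. They satisfy $L\le n=O(Ld^3\mu^2)$
and $m=O(kd^2\mu)$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $P$ occurs in $G$.
\item[(b)] $P$ is isomorphic to a subgraph of $G$.
\item[(c)] Some $c_i$ is not divisible by $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each permutation contributes $O(W^2)$ tiles to $G$, and its wiring diagram is found by insertion sort.
Each bit contributes $O(W)$ tiles to $P$. This gives the bounds.

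Suppose that (c) holds. By Lemma~\ref{lem:route}, the route succeeds from some marker. It visits the
columns from left to right and uses one band between consecutive columns. Two of its tiles which are
not consecutive meet only at the inner corner of a turn, exactly as in $P$. So its tiles form an
occurrence, which proves (a). Clearly (a) implies (b).

Suppose that $\psi$ embeds $P$ into $G$ as a subgraph. By Lemma~\ref{lem:host}, the triangles around a
hub of $P$ are mapped to faces of $G$. These faces close up around the image of the hub, so $\psi$
preserves the degrees of hubs. In particular, the marker of $P$ is mapped onto a marker.

Assume that a tile of $P$ is mapped onto a tile of $G$, and let $e$ be the side which it shares with
the next square. The hub of this square is mapped to the third vertex of the face on the other side
of $\psi(e)$. Since $\psi(e)$ is an edge of $G_0$, this vertex is a hub or some $r'_j$. It has degree
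four, so it is the hub of a square. By induction, all squares of $P$ are mapped onto squares.

Consecutive tiles lie on opposite sides of their common edge in both graphs. Hence $\psi$ either
preserves the orientation of all tiles or reverses it on all of them. A marker of $G$ shares a side
with only one square, and from there the only other square is reached by turning left. So the
orientation is preserved, and the image of $P$ is a successful route. Lemma~\ref{lem:route} now gives
(c).\qed
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Theorem~\ref{thm:lower}]
We may assume that $\varepsilon<1$. Let $A,B\subseteq\{0,1\}^d$ have size $N$, and put
$k=\lceil N^{\gamma/2}\rceil$. We cover $A$ by $\lceil N/k\rceil$ groups of $k$ vectors. The least
common multiple of $1,\dots,r$ grows exponentially in $r$. So there is $\mu_0=O(\log N)$ such that no
integer between $1$ and $k$ is divisible by all of $2,\dots,\mu_0$.

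For each group $u_1,\dots,u_k$ and each $\mu$ with $2\le\mu\le\mu_0$, we apply
Proposition~\ref{prop:reduction}. The patch, and thus $m$, does not depend on $L$. We let
$v_1,\dots,v_L$ run through $B$ periodically, where $L=\max\{2N,\lceil m^{1/\gamma}\rceil\}$. Then
$m\le n^\gamma$, and
$$
n\le N\cdot\poly(d,\log N),\qquad m\le k\cdot\poly(d,\log N).
$$

Every pair formed by some $u_j$ and a vector of $B$ is aligned by a shift $i<N$. Therefore $A$ and $B$
contain an orthogonal pair if and only if some group has some $c_i>0$. As $c_i\le k$, this happens if
and only if one of the constructed instances is positive.

Suppose that either question of the theorem can be decided in time $O(nm^{1-\varepsilon})$. We run this
algorithm on all instances, repeating it $O(\log N)$ times if it is randomized. The total time is
$$
\frac Nk\cdot N\cdot k^{1-\varepsilon}\cdot\poly(d,\log N)\le N^{2-\varepsilon\gamma/2}\cdot\poly(d,\log N),
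$$
which contradicts OVH.\qed
\end{proof}

\section{Concluding Remarks}

\heading{Possible Extensions of the Algorithm.} Colors of vertices, edges and inner faces can be
added to the labels with no other change. To obtain only the orientation-preserving occurrences, we
discard the candidates of the wrong orientation. We can also search in a map on the sphere, provided
that the patch has at most half as many inner faces as the map has faces. A uniformly random face
then lies outside a given occurrence with probability at least $1/2$. So it suffices to run the
algorithm for $O(\log n)$ random choices of the outer face.

\heading{Open Problems.} Apart from the dictionaries, randomness is used only in
Lemma~\ref{lem:ball}. The deterministic bound of Corollary~\ref{cor:deterministic} is quadratic in $b$.

\begin{problem}
Can \patch\ be solved deterministically in time $nb\cdot\poly(\log n)$?
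\end{problem}

Our parameter $b$ counts all edges at the boundary vertices. For unbounded degrees, it may be much
larger than the length of the boundary.

\begin{problem}
Does Theorem~\ref{thm:upper} hold with $b$ replaced by the length of the boundary?
\end{problem}

Theorem~\ref{thm:upper} does not cover patterns with holes, which are allowed
in~\cite{submap,openmaps,openplane}. For them Lemma~\ref{lem:area} fails, because a long thin annulus
can slide along a tube.

\begin{problem}
Can a pattern with holes be found in time $nb\cdot\poly(\log n)$, where $b$ counts the edges touching
any of its boundary cycles?
\end{problem}

\end{document}
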